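\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\fd{\mathfrak d}
\def\fl{\mathfrak l}
\def\cC{\mathscr C}
\def\cG{\mathscr G}
\def\cH{\mathscr H}
\def\cJ{\mathscr J}
\def\cL{\mathscr L}
\def\cS{\mathscr S}
\def\ii{\sqrt{-1}}
\newcommand{\lb}[2]{[{#1}\,{}_\lambda\,{#2}]}

\swapnumbers
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{lem*}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{nolabel}{ }[section]
\newtheorem{rem}[nolabel]{Remark}
\newtheorem{ex}[nolabel]{Example}
\numberwithin{equation}{nolabel}
\setenumerate[1]{label={\alph*)}}

\begin{document}
\title{A free-field proof of mirror symmetry\\ for the Kodaira--Thurston nilmanifold}
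\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aldi and Heluani identified the state spaces of the super-symmetric sigma-models on the Kodaira--Thurston nilmanifold and on a $4$-torus with flux, matched their $N=2$ super-conformal structures, and described the moduli. We give a short self-contained proof of these results. The bracket of the doubled Lie algebra is a decomposable $3$-form, which forces all the generalized complex structures involved to be conjugate to a single one. For that structure the $N=2$ current is the current of a free $\beta\gamma$-$bc$ system. The state spaces are identified by expanding one function in two Fourier series.
\end{abstract}

\section{Introduction}

\begin{nolabel}
The Kodaira--Thurston nilmanifold $N$ is T-dual to the $4$-torus $Y$ with flux $\det=dx^1\wedge dx^2\wedge dx^3$. Building on their bosonic construction \cite{AH1}, Aldi and Heluani \cite{AH} lifted this duality to the super-symmetric quantum theory, with all winding sectors included. Their mirror theorem \cite[4.6]{AH} has three parts: the state spaces $\cH_Y$ and $\cH_N$ are unitarily isomorphic; the equivariant generalized Calabi--Yau structures on the two targets are in bijection; and the isomorphism intertwines the associated $N=2$ structures of central charge $12$. They go on to identify the moduli of these structures with two copies of the space of equivariant complex structures on $Y$ \cite[4.11]{AH}. We reprove both theorems, in \ref{no:mirror} and \ref{no:moduli}.

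The original argument takes the $N=2$ relations from the theorem on Manin triples of Getzler and Heluani--Zabzine \cite{Get,HZ}, the Calabi--Yau property from a theorem of Cavalcanti and Gualtieri on nilmanifolds \cite{CG1}, and the comparison of ground states from the appendix of \cite{AH1}. The moduli are then found by a case-by-case computation with pure spinors. Later work has extended parts of this picture. The classical correspondence is treated for general nilmanifolds in \cite{BGS}, following \cite{CG2}; the bosonic state space is made into a logarithmic module in \cite{RM}; and mirror pairs of Hopf surfaces are constructed in \cite{AAG}.
\end{nolabel}

\begin{nolabel}
Our proof needs none of these results. Both targets are governed by one $8$-dimensional Lie algebra $\fd$, whose Cartan $3$-form is the product of three orthogonal null vectors. An orthogonal complex structure on $\fd$ is integrable exactly when their span contains a complex line. This criterion gives the Calabi--Yau property, the two families of moduli, and a single normal form for all the structures. In the normal form the flux has a primitive of type $(1,1)$. The corresponding $B$-field transform embeds the currents in a free-field algebra and leaves the expression for the $N=2$ current unchanged. The only $N=2$ relations that we quote are therefore those of the rank one free system.

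Several tools are borrowed. The doubled nilmanifold and its Fourier analysis come from \cite{AH1}; see also \cite{RM}, and \cite{HM} for the exchange of momentum and winding by Fourier expansion. The parametrization of isotropic subspaces in \ref{no:classification} is the usual one \cite{Gua}. Absorbing an exact flux by a $B$-field is a familiar device for the twisted chiral de Rham complex; compare \cite{Hel,LM}. The simplification lies in the criterion, the normal form, and the resulting reduction to free fields.

Throughout, state spaces are modules induced from ground states over the current algebra, which is how $\cH_Y$ and $\cH_N$ are constructed in \cite{AH}. The realization of the doubled state space by logarithmic super-loop fields, and its boson--fermion factorization \cite[Section 2]{AH}, are not needed and are not reproved. One auxiliary assertion of \cite{AH} about the winding sectors of $N$ needs a correction, which does not affect the theorems; see Remark \ref{rem:compare}.
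\end{nolabel}

\begin{nolabel}
Section \ref{sec:double} classifies the complex structures on the double. Section \ref{sec:susy} attaches an $N=2$ structure to each of them. Section \ref{sec:mirror} introduces the two $4$-dimensional targets and deduces mirror symmetry and the description of the moduli.
\end{nolabel}

\section{Complex structures on the double}\label{sec:double}

\begin{nolabel}\label{no:algebra}
Let $\fd$ be the real Lie algebra with basis $\alpha^i,\beta_i$ ($0\le i\le3$), with the $\alpha^i$ central and
\[
[\beta_i,\beta_j]=\sum_k\varepsilon_{ijk}\alpha^k .
\]
Here $\varepsilon$ is totally antisymmetric, $\varepsilon_{123}=1$, and $\varepsilon_{ijk}=0$ if an index is $0$. Give $\fd$ the symmetric pairing with $(\beta_i,\alpha^j)=\delta_i^j$ and $(\alpha^i,\alpha^j)=(\beta_i,\beta_j)=0$. Identifying $\fd$ with its dual, we have
\begin{equation}\label{eq:cartan}
([u,v],w)=\phi(u,v,w),\qquad \phi=\alpha^1\wedge\alpha^2\wedge\alpha^3 .
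\end{equation}
By an \emph{automorphism} of $\fd$ we mean an isometry that preserves the bracket, or equivalently fixes $\phi$. Put
\[
A=\langle\alpha^1,\alpha^2,\alpha^3\rangle,\qquad P_+=A\oplus\RR\alpha^0,\qquad P_-=A\oplus\RR\beta_0 .
\]
The hyperbolic plane $A^\perp/A$ has exactly two null lines, so $P_\pm$ are the only $4$-dimensional isotropic subspaces containing $A$. They are exchanged by the automorphism $\tau$ that swaps $\alpha^0$ with $\beta_0$ and fixes the other basis vectors. We identify the span of the $\beta_i$ with $\RR^4$ and $P_+$ with $(\RR^4)^*$, and we write $\det$ for the restriction of $\phi$ to $\RR^4$.
\end{nolabel}

\begin{nolabel}\label{no:group}
Let $D$ be the group of pairs $(x,\xi)\in\RR^4\times(\RR^4)^*$ with product
\begin{equation}\label{eq:law}
(x,\xi)(u,\zeta)=\bigl(x+u,\ \xi+\zeta+\kappa(x,u)\bigr),\qquad
\kappa(x,u)=(0,\,-x^3u^2,\,x^3u^1,\,x^1u^2).
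\end{equation}
Its Lie algebra is $\fd$, with left-invariant fields $\alpha^i=\partial_{\xi_i}$ and
\begin{equation}\label{eq:fields}
\beta_0=\partial_{x^0},\qquad
\beta_1=\partial_{x^1}+x^3\partial_{\xi_2},\qquad
\beta_2=\partial_{x^2}-x^3\partial_{\xi_1}+x^1\partial_{\xi_3},\qquad
\beta_3=\partial_{x^3}.
\end{equation}
The integer points form a lattice $\Gamma$. The quotient $Z=\Gamma\backslash D$ is the product $X\times T^2$ of \cite{AH}, where $X$ is the double twisted torus; the coordinates used there are $x$ and $x^*=\xi-\frac12\kappa(x,x)$.

The frame gives $TZ\simeq Z\times\fd$. As in \cite{AH}, a structure on a bundle so trivialized is called \emph{equivariant} if it is constant in the frame. An equivariant orthogonal almost complex structure on $Z$ is thus an isometry $\cJ$ of $\fd$ with $\cJ^2=-1$. Such a $\cJ$ is skew, and its $\ii$-eigenspace $\fl\subset\fd_\CC$ satisfies $\fl^\perp=\fl$. It is integrable if and only if $\fl$ is a subalgebra. Let $\cS$ be the set of integrable $\cJ$.
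\end{nolabel}

\begin{nolabel}\label{no:criterion}
Because $\phi$ is decomposable, integrability is an incidence condition.

\begin{lem*}
For an isometry $\cJ$ of $\fd$ with $\cJ^2=-1$, the following are equivalent:
\begin{enumerate}
\item $\fl$ is a subalgebra;
\item $A_\CC\cap\fl\ne0$;
\item $A\cap\cJ A\ne0$;
\item $\cJ$ preserves $P_+$ or $P_-$.
\end{enumerate}
Moreover, $\cJ$ cannot preserve both $P_+$ and $P_-$.
\end{lem*}

\begin{proof}
Since $\fl^\perp=\fl$, equation \eqref{eq:cartan} shows that a) means $\phi|_\fl=0$. This holds exactly when the functionals $\alpha^1,\alpha^2,\alpha^3$ become linearly dependent on $\fl$, which is b). The elements of $\fl$ are the vectors $a-\ii\,\cJ a$ with $a\in\fd$, so b) is equivalent to c).

If d) holds, then $A$ and $\cJ A$ are hyperplanes in the same $4$-dimensional space, and c) follows. Conversely, if $C=A\cap\cJ A$ is non-zero, it is a $\cJ$-invariant plane. Write $A=C\oplus\RR a$. The vector $\cJ a$ is null, and it is orthogonal to $a$ and to $C=\cJ C$. Hence $A\oplus\RR\,\cJ a$ is a $\cJ$-invariant isotropic subspace of dimension $4$, so it is $P_+$ or $P_-$. Finally, $P_+\cap P_-=A$ has odd dimension and cannot be $\cJ$-invariant.
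\end{proof}

Thus $\cS=\cS_+\sqcup\cS_-$, where $\cS_\pm$ consists of the $\cJ$ preserving $P_\pm$. The automorphism $\tau$ exchanges the two parts and commutes with $\Ad D$.
\end{nolabel}

\begin{nolabel}\label{no:classification}
Let $\cC$ be the space of complex structures on $\RR^4$. Taking $\ii$-eigenspaces identifies it with the open set of planes $E\subset\CC^4$ such that $E\cap\overline E=0$. For $E\in\cC$ and $B\in\wedge^2E^*$ put
\[
\fl(E,B)=\{\,v+\zeta\ :\ v\in E,\ \zeta\in(\CC^4)^*,\ \zeta|_E=B(v,\cdot)\,\}.
\]

\begin{prop*}
The map $(E,B)\mapsto\fl(E,B)$ identifies $\cS_+$ with the total space of the holomorphic line bundle $\wedge^2E^*$ over $\cC$. The orbits of $\Ad D$ are the fibers of this bundle.
\end{prop*}

\begin{proof}
An element of $\cS_+$ induces a complex structure on $\fd/P_+=\RR^4$, whose $\ii$-eigenspace $E$ is the projection of $\fl$. For $v+\zeta$ and $v'+\zeta'$ in $\fl$, isotropy gives $\zeta(v')=-\zeta'(v)$. This number therefore depends only on $v$ and $v'$, and defines $B\in\wedge^2E^*$. Then $\fl\subseteq\fl(E,B)$, and both spaces have dimension $4$.

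Conversely, $\fl(E,B)$ is isotropic, projects onto $E$, and contains the annihilator $E^\circ$. Since $\CC^4=E\oplus\overline E$ and $(P_+)_\CC=E^\circ\oplus\overline{E^\circ}$, it is complementary to its conjugate and defines a $\cJ$ preserving $P_+$. This $\cJ$ is integrable by Lemma \ref{no:criterion}.

The group $\Ad D$ consists of the maps $1+\ad u$ with $u\in\RR^4$, and $1+\ad u$ sends $(E,B)$ to $(E,\,B+\iota_u\det|_E)$. Let $v,v'$ be a basis of $E$. We must show that the covector $\mu=\det(\cdot,v,v')$ maps $\RR^4$ onto $\CC$. It is non-zero, because $E$ does not contain the real vector $\beta_0$ that spans the kernel of $\det$. If $\mu(\RR^4)$ were a real line, $\mu$ would be a multiple of a real covector. Since it vanishes on $E$, it would then vanish on $E\oplus\overline E=\CC^4$, a contradiction.
\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:normal}
Let $\cJ_0\in\cS_+$ be given by
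\[
\cJ_0\alpha^1=\alpha^2,\qquad \cJ_0\alpha^3=\alpha^0,\qquad \cJ_0\beta_1=\beta_2,\qquad \cJ_0\beta_3=\beta_0 .
\]

\begin{cor*}
Every $\cJ\in\cS$ is conjugate to $\cJ_0$ by an automorphism of $\fd$.
\end{cor*}

\begin{proof}
Using $\tau$ and $\Ad D$, we may assume that $\fl=\fl(E,0)=E\oplus E^\circ$. Then $\cJ$ preserves both $\RR^4$ and $P_+$. Choose $a^1\ne0$ in $A\cap\cJ A$ and put $a^2=\cJ a^1$. Choose $a^3\in A$ with $a^1\wedge a^2\wedge a^3=\phi$ and put $a^0=\cJ a^3$. These four vectors form a basis of $P_+$. As $\cJ$ is skew, the dual basis $b_i$ of $\RR^4$ satisfies $\cJ b_1=b_2$ and $\cJ b_3=b_0$. The isometry $\alpha^i\mapsto a^i$, $\beta_i\mapsto b_i$ fixes $\phi$ and carries $\cJ_0$ to $\cJ$.
\end{proof}
\end{nolabel}

\section{$N=2$ super-conformal structures}\label{sec:susy}

\begin{nolabel}\label{no:n2}
We use the $\lambda$-bracket notation for vertex super-algebras, for which see \cite{Kac}. The translation operator is $\partial$, and products are normally ordered. Consider a vertex super-algebra with an odd derivation $S$ such that $S^2=\partial$, so that each element $a$ has a super-field $a(z)+\theta\,(Sa)(z)$.

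We say that an even element $J$ \emph{generates an $N=2$ structure of central charge $c$} if the following holds. There is a Virasoro element $L$ of central charge $c$ and there are odd elements $G^\pm$, with $J$ and $G^\pm$ primary of weights $1$ and $\frac32$, such that
\begin{equation}\label{eq:n2}
\begin{gathered}
\lb JJ=\tfrac c3\lambda,\qquad \lb J{G^\pm}=\pm G^\pm,\qquad \lb{G^\pm}{G^\pm}=0,\\
\lb{G^+}{G^-}=L+\tfrac12\partial J+\lambda J+\tfrac c6\lambda^2,
\end{gathered}
\end{equation}
and $S$ acts on these four elements as $(G^++G^-)_{(0)}$. In particular $SJ=G^--G^+$, so $J$ determines the other three:
\begin{equation}\label{eq:recover}
G^\pm=-\tfrac12\bigl(J_{(0)}SJ\pm SJ\bigr),\qquad L=G^+_{(0)}G^--\tfrac12\partial J .
\end{equation}
\end{nolabel}

\begin{nolabel}\label{no:free}
The rank one $\beta\gamma$-$bc$ system $W_1$ is freely generated by even fields $q,p$ and odd fields $\psi,\chi$. Up to skew-symmetry, its only non-zero brackets between generators are $\lb pq=\lb\chi\psi=1$. It is a standard consequence of Wick's theorem that
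\[
J=\psi\chi,\qquad G^+=\psi p,\qquad G^-=\chi\,\partial q,\qquad
L=p\,\partial q+\tfrac12\bigl((\partial\psi)\chi-\psi\,\partial\chi\bigr)
\]
satisfy the $N=2$ relations with $c=3$. (See \cite[2.1--2.2]{MSV}, where they are written in terms of $L+\frac12\partial J$.) The derivation $S=(G^++G^-)_{(0)}$ acts by
\[
Sq=\psi,\qquad S\psi=\partial q,\qquad S\chi=p,\qquad Sp=\partial\chi .
\]
The quadruple $(-J,G^-,G^+,L)$ satisfies the same relations with the same $S$.

Let $W=W_1^{\otimes4}$, with generators $q^i,p_i,\psi^i,\chi_i$ for $0\le i\le3$. Adding the structures of the four factors, we see that $\sum_i\pm\psi^i\chi_i$ generates an $N=2$ structure with $c=12$ for every choice of signs. The group $GL_4(\CC)$ acts on $W$, by a matrix on $q,\psi$ and by its inverse transpose on $p,\chi$, and this action commutes with $S$. An involution is diagonalizable with eigenvalues $\pm1$. Hence
\begin{equation}\label{eq:free}
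\sum_{i,j}M_i^j\,\psi^i\chi_j\ \text{ generates an $N=2$ structure with $c=12$ whenever $M^2=1$.}
\end{equation}
\end{nolabel}

\begin{nolabel}\label{no:embedding}
Let $V$ be the universal super-affine vertex algebra of $\fd$ at level $1$. It is freely generated by even fields $u$ and odd fields $\tilde u$, linear in $u\in\fd_\CC$, with
\begin{equation}\label{eq:affine}
\lb{\tilde u}{\tilde v}=(u,v),\qquad \lb u{\tilde v}=\widetilde{[u,v]},\qquad \lb uv=[u,v]+\lambda(u,v).
\end{equation}
Its odd derivation is given by $S\tilde u=u$ and $Su=\partial\tilde u$. The following change of variables is the transform by the $2$-form $x^3\,dx^1\wedge dx^2$. This is a primitive of $\det$, and it has type $(1,1)$ for $\cJ_0$.

\begin{lem*}
There is an injective homomorphism $\Phi:V\to W$, commuting with $S$, such that
\[
\tilde\alpha^i\mapsto\psi^i,\qquad
\tilde\beta_0\mapsto\chi_0,\qquad
\tilde\beta_1\mapsto\chi_1+q^3\psi^2,\qquad
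\tilde\beta_2\mapsto\chi_2-q^3\psi^1,\qquad
\tilde\beta_3\mapsto\chi_3 .
\]
\end{lem*}

\begin{proof}
Applying $S$ prescribes the images of the even generators:
\begin{gather*}
\alpha^i\mapsto\partial q^i,\qquad \beta_0\mapsto p_0,\qquad \beta_3\mapsto p_3,\\
\beta_1\mapsto p_1+q^3\partial q^2+\psi^3\psi^2,\qquad
\beta_2\mapsto p_2-q^3\partial q^1-\psi^3\psi^1 .
\end{gather*}
We check \eqref{eq:affine} on these images, omitting $\Phi$ from the notation. The fields $q^i,\psi^i$ generate a super-commutative subalgebra, so only single contractions occur.

Between odd generators, the only contractions give $\lb{\tilde\beta_i}{\tilde\alpha^j}=\delta_i^j$ and $\lb{\tilde\beta_1}{\tilde\beta_2}=-q^3+q^3=0$. Between an even and an odd generator, the only contractions come from $\lb{p_3}{q^3}=1$ and from $\lb{\psi^i\psi^j}{\chi_k}=\delta^j_k\psi^i-\delta^i_k\psi^j$. They give
\[
\lb{\beta_3}{\tilde\beta_1}=-\lb{\beta_1}{\tilde\beta_3}=\psi^2,\qquad
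\lb{\beta_2}{\tilde\beta_3}=-\lb{\beta_3}{\tilde\beta_2}=\psi^1,\qquad
\lb{\beta_1}{\tilde\beta_2}=-\lb{\beta_2}{\tilde\beta_1}=\psi^3 .
\]
This proves the first two relations in \eqref{eq:affine}. Applying $S$ to the second gives
\[
[u,v]=\lb{\partial\tilde u}{\tilde v}+\lb uv=-\lambda(u,v)+\lb uv,
\]
which is the third. So $\Phi$ exists, and it commutes with $S$ because it does so on generators.

The space $W$ has a basis of ordered monomials in the generators and their derivatives. Filter it by the number of factors of type $p$ or $\chi$. Modulo lower terms, $\Phi$ sends a Poincar\'e--Birkhoff--Witt monomial of $V$ to the monomial obtained by substituting $\partial q^i,\psi^i,p_i,\chi_i$ for $\alpha^i,\tilde\alpha^i,\beta_i,\tilde\beta_i$. These are distinct basis elements, so $\Phi$ is injective.
\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:current}
For $\cJ\in\cS$, choose a basis $l_i$ of $\fl$ and let $l^i$ be the dual basis of $\overline\fl$. The element
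\[
J_\cJ=\sum_i\tilde l^{\,i}\,\tilde l_i\in V
\]
is independent of the basis. It is the current used in \cite[3.3]{AH}.

\begin{thm*}
For every $\cJ\in\cS$, the element $J_\cJ$ generates an $N=2$ structure of central charge $12$ in $V$.
\end{thm*}

\begin{proof}
An automorphism $g$ of $\fd$ acts on $V$, commutes with $S$, and sends $J_\cJ$ to $J_{g\cJ g^{-1}}$. By Corollary \ref{no:normal} we may therefore take $\cJ=\cJ_0$. Then $\fl$ has the basis
\[
\beta_1-\ii\,\beta_2,\qquad \beta_3-\ii\,\beta_0,\qquad \alpha^1-\ii\,\alpha^2,\qquad \alpha^3-\ii\,\alpha^0 .
\]
Since $\tilde u\tilde v=-\tilde v\tilde u$, we obtain
\[
J_{\cJ_0}=\ii\,\bigl(\tilde\alpha^2\tilde\beta_1-\tilde\alpha^1\tilde\beta_2+\tilde\alpha^0\tilde\beta_3-\tilde\alpha^3\tilde\beta_0\bigr).
\]
When we apply $\Phi$, the terms containing $q^3$ vanish because $\psi^1\psi^1=\psi^2\psi^2=0$. Thus
\[
\Phi(J_{\cJ_0})=\ii\,\bigl(\psi^2\chi_1-\psi^1\chi_2+\psi^0\chi_3-\psi^3\chi_0\bigr).
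\]
The coefficient matrix squares to $1$, so by \eqref{eq:free} this element generates an $N=2$ structure with $c=12$ in $W$. The subalgebra $\Phi(V)$ is stable under $S$, so by \eqref{eq:recover} it contains the corresponding $G^\pm$ and $L$. As $\Phi$ is injective, their preimages satisfy the same relations in $V$.
\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:induction}
The modes $u_n$ ($n\in\ZZ$) and $\tilde u_r$ ($r\in\frac12+\ZZ$), together with a central element, span a graded Lie super-algebra $\hat\fd$. Let $\cG$ be a complex $\fd$-module with an inner product, thought of as a space of ground states. Let the positive modes act on $\cG$ by $0$ and the central element by $1$. The induced module
\[
\Ind\cG=U(\hat\fd_{<0})\otimes\cG
\]
is a $V$-module. Fix once and for all an inner product on $U(\hat\fd_{<0})$, for instance by declaring a Poincar\'e--Birkhoff--Witt basis orthonormal. Then $\Ind\cG$ completes to a Hilbert super-space, with the fields defined on the dense subspace $\Ind\cG$. We use one symbol for both spaces.

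A unitary isomorphism $F:\cG\to\cG'$ of $\fd$-modules induces a unitary isomorphism $1\otimes F$ of $V$-modules, whichever inner product was fixed. This map also preserves the indefinite invariant forms that extend the inner products of the ground states, since those forms are computed by commuting modes.

The state space of the double is $\cH_Z=\Ind C^\infty(Z)$, with the $L^2$ product on ground states. It is denoted $\cH\otimes\cH_{T^2}$ in \cite{AH}. An element $g\in D$ acts on it by $\Ad g$ on the modes and by right translation on $C^\infty(Z)$. This action conjugates the $N=2$ structure of $\cJ$ into that of $(\Ad g)\cJ(\Ad g)^{-1}$.
\end{nolabel}

\section{Mirror symmetry}\label{sec:mirror}

We now define the state spaces of $Y$ and $N$ on the targets themselves and compare them through $Z$. On $T\oplus T^*$ we use the pairing $(v+\zeta,v'+\zeta')=\zeta(v')+\zeta'(v)$ and, in the presence of a flux $H$, the Dorfman bracket
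\[
[v+\zeta,v'+\zeta']=[v,v']+\mathrm{Lie}_v\zeta'-\iota_{v'}d\zeta+H(v,v',\cdot).
\]

\begin{nolabel}\label{no:Y}
Let $Y=\ZZ^4\backslash\RR^4$ with $H=\det$. The frame $\beta_i=\partial_{x^i}$, $\alpha^i=dx^i$ identifies $(T\oplus T^*)Y$ with $Y\times\fd$. On constant sections, the pairing and the bracket are those of $\fd$.

For a winding $w\in\ZZ^4$, let $\cL_w$ be the Hermitian line bundle whose sections are the functions on $\RR^4$ with
\begin{equation}\label{eq:Y}
f(x+n)=e^{2\pi\ii\,w\cdot\kappa(n,x)}f(x),\qquad n\in\ZZ^4 .
\end{equation}
It has the connection $\nabla=d-2\pi\ii\,w\cdot\kappa(x,dx)$, of curvature $-2\pi\ii\,\iota_w\det$. So $\cL_w$ has Chern class $\iota_w\det$, as required in \cite[4.1]{AH}. The algebra $\fd$ acts on sections by
\[
\beta_i=\nabla_{\partial_{x^i}},\qquad \alpha^i=-2\pi\ii\,w^i .
\]
Let $\cG_Y\subset\bigoplus_wL^2(\cL_w)$ consist of the families $(f_w)$ of smooth sections that remain square-integrable under every monomial in these operators. The state space of $Y$ is $\cH_Y=\Ind\cG_Y$.
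\end{nolabel}

\begin{nolabel}\label{no:N}
Let $K$ be $\RR^4$ with the product $yy'=y+y'+(0,0,y^3y'^1,0)$. It is the direct product of $\RR$ and the Heisenberg group. Let $\Pi$ be its subgroup of integer points, and let $N=\Pi\backslash K$ with $H=0$. The invariant frame and coframe are
\[
e_1=\partial_{y^1}+y^3\partial_{y^2},\quad e_i=\partial_{y^i}\ \ (i\ne1),\qquad
\vartheta^2=dy^2-y^3dy^1,\quad \vartheta^i=dy^i\ \ (i\ne2).
\]
Since $[e_3,e_1]=e_2$ and $d\vartheta^2=\vartheta^1\wedge\vartheta^3$, the non-zero Dorfman brackets are, up to order, $[e_3,e_1]=e_2$, $[e_1,\vartheta^2]=\vartheta^3$ and $[\vartheta^2,e_3]=\vartheta^1$. Therefore
\begin{equation}\label{eq:dictionary}
(\beta_0,\beta_1,\beta_2,\beta_3)=(\vartheta^0,e_1,\vartheta^2,e_3),\qquad
(\alpha^0,\alpha^1,\alpha^2,\alpha^3)=(e_0,\vartheta^1,e_2,\vartheta^3)
\end{equation}
identifies $(T\oplus T^*)N$ with $N\times\fd$, again matching pairings and brackets.

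A loop in $N$ lifts to a path from a point $y\in K$ to $my$, where $m\in\Pi$. Changing the lift replaces $(y,m)$ by $(ny,nmn^{-1})$ with $n\in\Pi$. A ground state is accordingly a family $(g_m)_{m\in\Pi}$ of functions on $K$ such that
\begin{equation}\label{eq:N}
g_{nmn^{-1}}(ny)=g_m(y),\qquad \|g\|^2=\int_N\sum_m|g_m|^2<\infty .
\end{equation}
These families form the Hilbert space $\bigoplus_{[m]}L^2(N_m)$. The sum is over the conjugacy classes of $\Pi$, that is, over the winding sectors, and $N_m$ is the quotient of $K$ by the centralizer of $m$ in $\Pi$. The vector field $e_i$ acts by differentiation. The form $\vartheta^i$ acts on $g_m$ as multiplication by $-2\pi\ii$ times the $i$-th coordinate of
\begin{equation}\label{eq:conj}
y^{-1}my=(m^0,\ m^1,\ m^2-y^3m^1+y^1m^3,\ m^3).
\end{equation}
Let $\cG_N$ consist of the smooth families that remain square-integrable under every monomial in these operators. The state space of $N$ is $\cH_N=\Ind\cG_N$.
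\end{nolabel}

\begin{nolabel}\label{no:fourier}
Regroup the coordinates of $D$ as $y=(\xi_0,x^1,\xi_2,x^3)$ and $\eta=(x^0,\xi_1,x^2,\xi_3)$.

\begin{prop*}
The two Fourier expansions
\begin{equation}\label{eq:fourier}
F=\sum_{w\in\ZZ^4}f_w(x)\,e^{-2\pi\ii\,w\cdot\xi}=\sum_{m\in\Pi}g_m(y)\,e^{-2\pi\ii\,m\cdot\eta}
\end{equation}
define unitary isomorphisms of $\fd$-modules $\cG_Y\simeq C^\infty(Z)\simeq\cG_N$.
\end{prop*}

\begin{proof}
By \eqref{eq:law}, a function on $D$ is $\Gamma$-invariant if and only if it is periodic in $\xi$ and invariant under the maps $(x,\xi)\mapsto(x+n,\xi+\kappa(n,x))$, $n\in\ZZ^4$. In terms of the coefficients $f_w$, the second condition is \eqref{eq:Y}. The fields of \ref{no:group} act on the $f_w$ by the operators of \ref{no:Y}.

In the regrouped coordinates, \eqref{eq:law} reads
\[
(y,\eta)(y',\eta')=(yy',\ \eta+y\eta'),\qquad
y\eta'=(\eta'_0,\ \eta'_1-y^3\eta'_2,\ \eta'_2,\ \eta'_3+y^1\eta'_2).
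\]
So $\Gamma$-invariance also means periodicity in $\eta$ together with invariance under $(y,\eta)\mapsto(ny,n\eta)$, $n\in\Pi$. By \eqref{eq:conj} we have $m\cdot(n\eta)=(n^{-1}mn)\cdot\eta$, so the latter condition is the identity in \eqref{eq:N}. The fields $\alpha^0,\beta_1,\alpha^2,\beta_3$ become $e_0,e_1,e_2,e_3$. The fields $\beta_0,\alpha^1,\beta_2,\alpha^3$ become
\[
\partial_{\eta_0},\qquad \partial_{\eta_1},\qquad \partial_{\eta_2}-y^3\partial_{\eta_1}+y^1\partial_{\eta_3},\qquad \partial_{\eta_3},
\]
and by \eqref{eq:conj} they act on the $g_m$ as $\vartheta^0,\dots,\vartheta^3$ do.

The unit cubes are fundamental domains for $Z$, $Y$ and $N$, so both expansions are isometric by Parseval's identity. It follows that a smooth $F$ has its coefficients in $\cG_Y$ and in $\cG_N$. Conversely, for a family in either space, the series \eqref{eq:fourier} converges in $L^2_{\rm loc}(D)$ together with all its derivatives along the frame. Its sum is smooth by Sobolev's lemma.
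\end{proof}
\end{nolabel}

\begin{rem}\label{rem:compare}
Our description of $N$ differs from that of \cite[4.5]{AH} in two ways. First, \eqref{eq:dictionary} dualizes both $x^0$ and $x^2$, whereas the frame used there dualizes only $x^2$. The two frames differ by $\tau$. Exchanging $x^0$ and $\xi_0$ in the definition of $y$ and $\eta$ gives that version, with the same proofs.

Second, each winding sector is written there as a copy of $L^2(N)$, and the action of $\fd$ is transported from $L^2(Z)$. By Proposition \ref{no:fourier}, the resulting module is our $\cH_N$, and any choice of unitary maps $L^2(N_m)\simeq L^2(N)$ puts it in that form. However, no identification with copies of $L^2(N)$ can intertwine the right translations by $K$, as is asserted there. If $m$ is not central, then $N_m$ is an infinite cyclic cover of $N$. So $L^2(N_m)$ contains non-zero vectors fixed by $[K,K]$, but it contains no $K$-eigenvector, since an eigenvector has constant modulus. In a sum of copies of $L^2(N)$, on the other hand, $K$ acts on the $[K,K]$-fixed vectors through a compact torus, so every non-zero closed invariant subspace of them contains an eigenvector.
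\end{rem}

\begin{nolabel}\label{no:cy}
Let $M$ be $Y$ or $N$. An equivariant orthogonal almost complex structure on $(T\oplus T^*)M=M\times\fd$ has the isotropic eigenbundle $M\times\fl$. By the Leibniz rule, this bundle is involutive exactly when $\fl$ is a subalgebra. So the equivariant generalized complex structures on $M$ are the elements of $\cS$.

Sections of $T\oplus T^*$ act on forms by $(v+\zeta)\rho=\iota_v\rho+\zeta\wedge\rho$. A generalized complex structure is \emph{generalized Calabi--Yau} if its $\ii$-eigenbundle annihilates a nowhere vanishing form $\rho$ with $d_H\rho=d\rho+H\wedge\rho=0$.

\begin{prop*}
Every equivariant generalized complex structure on $Y$ or $N$ is generalized Calabi--Yau.
\end{prop*}

\begin{proof}
The complex invariant forms on $M$ are the spinor module of $\fd_\CC$, so the maximal isotropic subspace $\fl$ annihilates some invariant form $\rho\ne0$. On invariant forms we have
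\[
d_H=\det\wedge{}=\alpha^1\alpha^2\alpha^3\ \text{ on }Y,\qquad
d_H=\vartheta^1\wedge\vartheta^3\wedge\iota_{e_2}=-\alpha^1\alpha^2\alpha^3\ \text{ on }N .
\]
By Lemma \ref{no:criterion}, $A_\CC$ has a basis $a,a',a''$ with $a''\in\fl$. Since $A$ is isotropic, its elements anticommute as operators, so $d_H$ is a multiple of $aa'a''$. Hence $d_H\rho=0$.
\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:mirror}
The currents of the two frames make $\cH_Y$ and $\cH_N$ into $V$-modules. By Theorem \ref{no:current}, an equivariant generalized Calabi--Yau structure $\cJ$ on either target gives an action of the $N=2$ algebra of central charge $12$ on its state space, generated by $J_\cJ$. We can now prove the mirror theorem of Aldi and Heluani.

\begin{thm*}\hfill
\begin{enumerate}
\item The identity \eqref{eq:fourier} induces unitary isomorphisms $\cH_Y\simeq\cH_Z\simeq\cH_N$.
\item The frames of \ref{no:Y} and \ref{no:N} give bijections between the equivariant generalized Calabi--Yau structures on $(Y,\det)$, those on $N$, and the equivariant orthogonal complex structures on $Z$.
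\item The isomorphisms in a) intertwine the $N=2$ structures of central charge $12$ attached to structures that correspond under b).
\end{enumerate}
\end{thm*}

\begin{proof}
Part a) follows by applying $\Ind$ to Proposition \ref{no:fourier}. By \ref{no:group} and \ref{no:cy}, each of the three sets in b) is $\cS$. Corresponding structures therefore define the same elements $J_\cJ,G^\pm,L$ of $V$. The maps in a) are maps of $V$-modules by \ref{no:induction}, which proves c).
\end{proof}
\end{nolabel}

\begin{ex}
On $Y$, the normal form $\cJ_0$ is the complex structure with holomorphic coordinates $x^1+\ii\,x^2$ and $x^3+\ii\,x^0$. On $N$, by \eqref{eq:dictionary}, it sends a vector field $v$ to $\iota_v\omega$, where
\[
\omega=\vartheta^1\wedge\vartheta^2+\vartheta^3\wedge\vartheta^0 .
\]
This is a symplectic form for which the dualized $2$-tori are Lagrangian. The theorem thus exchanges a complex structure on the torus with flux and a symplectic structure on the nilmanifold.
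\end{ex}

\begin{nolabel}\label{no:moduli}
As in \cite[4.8]{AH}, moduli are taken modulo the transformations generated by the adjoint action of constant sections, for the Dorfman bracket on $Y$ and $N$ and for the Lie bracket on $Z$. Translations act trivially on the ordinary equivariant complex structures on $Y$, so the moduli space of the latter is $\cC$.

\begin{thm*}
The following complex manifolds are isomorphic:
\begin{enumerate}
\item the moduli space of equivariant generalized complex structures on $(Y,\det)$;
\item the moduli space of equivariant generalized complex structures on $N$;
\item the moduli space of equivariant orthogonal complex structures on $Z=X\times T^2$;
\item $\cC\sqcup\cC$.
\end{enumerate}
Each point determines an $N=2$ structure of central charge $12$ on $\cH_Y\simeq\cH_Z\simeq\cH_N$.
\end{thm*}

\begin{proof}
In each of a), b) and c), the set of structures is $\cS$ and the bracket of constant sections is that of $\fd$. So each moduli space is $\cS/\Ad D$. By Lemma \ref{no:criterion}, $\cS$ is the disjoint union of $\cS_+$ and its image under $\tau$. By Proposition \ref{no:classification}, the quotient map on each part is the projection of a holomorphic line bundle onto $\cC$.

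The zero section picks out a representative $\fl(E,0)$ or $\tau\,\fl(E,0)$ of each point, and Theorem \ref{no:current} attaches an $N=2$ structure to it. By \ref{no:induction}, any other representative gives a conjugate structure.
\end{proof}

We have allowed complex structures of both orientations. To impose a fixed orientation, as the positivity condition in \cite[4.8]{AH} does, replace $\cC$ by one of its two components and $\cS$ by the part lying over it.
\end{nolabel}

\end{document}
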